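# Exact Counts Have an Exact Privacy Price

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Statistical agencies publish some counts exactly, as *invariants*, and protect the rest with differential privacy. This article determines what that protection is then worth. For arbitrary additive invariants, the most that a mechanism can disclose about one person to attackers with independent priors equals its largest privacy loss over *primitive* pairs of databases, those that differ by a minimal invariant-preserving set of changes. The identity holds for pure, approximate, concentrated, and $f$-differential privacy, and it extends to counts known only within a range or with noise. It proves a conjecture of He, Machanavajjhala, and Ding (2014) for all count constraints under full-domain secrets. It also gives the exact factor by which invariants multiply a privacy-loss budget. For nested marginal tables, the factor is the number of cells. For every other collection of marginal tables, it is exponential in the number of categories. A transparent Gaussian mechanism calibrated to primitive pairs attains the resulting guarantee, and is nearly optimal among unbiased mechanisms at small budgets.

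---

## Media Summary

A census protects respondents by adding noise to its tables, but certain totals must be published exactly. An attacker can combine the two and learn more than either reveals alone. This article works out how much more. Exact totals that nest, as counties do within states, weaken the protection by a manageable amount. Exact totals that cross, as the rows and columns of a table do, can remove it altogether.

---

## 1. Introduction

The U.S. Decennial Census reports the population of each state exactly. Both of its recent disclosure avoidance systems hold further statistics fixed. The 2020 TopDown Algorithm does so by design (Abowd et al., 2022), and data swapping does so as a by-product of exchanging values between records (Bailie et al., 2025). Such invariants fall outside the promise of differential privacy (Dwork et al., 2006), because a statistic published without noise separates some neighboring databases with certainty.

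Gong (2022) argues that the distribution of a privacy mechanism should be public, so that analysts can build it into their likelihoods. She identifies invariants as a main obstacle, since the optimization that enforces them obscures this distribution. Releasing the noisy measurements removes the obstacle for the analyst. It leaves a question for the respondent: what can be learned about me from the noisy output and the invariants together? The budget alone no longer answers it. Invariants tie records to one another, so that a hypothesis about one person becomes a hypothesis about many.

Kifer and Machanavajjhala (2011) exhibited this effect and proposed protecting *induced neighbors*, databases that satisfy the constraints and differ minimally. Their Pufferfish framework (Kifer & Machanavajjhala, 2014) poses the respondent's question in Bayesian terms. They showed that protecting induced neighbors is necessary, that it is insufficient under arbitrary constraints, and that it suffices when the constraint is a single histogram. He et al. (2014, Theorem 4.5) proved necessity for their version, Blowfish privacy, and conjectured sufficiency.

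Later work has analyzed particular census invariants (Ashmead et al., 2019), conditioned or projected the noise (Gao et al., 2022; Gong & Meng, 2020), and required every database to have protected counterparts (Cho & Awan, 2024). Bailie et al. (2025) confine the definition of privacy to databases that share the invariants. They liken budgets under different invariants to currencies whose conversion rates are unknown. To our knowledge, no exact characterization has been available for general count constraints.

This article provides one (Theorem 1). It then derives the conversion rates (Corollary 1 and Theorem 2) and a nearly optimal mechanism (Theorem 3).

## 2. Privacy Is Relative to the Invariants

A database is $x=(x_1,\dots,x_n)$, where $x_j$ lies in a finite set $\mathcal X_j$ that may include a symbol for absence. Consider an *additive* statistic

$$T(x)=\sum_{j=1}^n t_j(x_j)\in\mathbb Z^k. \tag{2.1}$$

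Every collection of counts or marginal tables has this form. It is public that $T(x)$ lies in a *box* $F=F_1\times\dots\times F_k$, a product of integer intervals. The invariants are *exact* when $F$ is a single point. Longer intervals describe rounded counts and inequality constraints. The *universe* is $\mathcal U=\{x:T(x)\in F\}$.

A mechanism assigns an output distribution $P_x$ to every $x\in\mathcal U$. It may depend on $F$ and may include any postprocessing.

Call $\phi:\mathbb Z\to[0,\infty)$ *log-concave* if its support is an interval and $\phi(s)^2\ge\phi(s-1)\phi(s+1)$ for all $s$.

**Definition 1 (Attacker).** *An attacker is a probability distribution of the form*

$$\nu(x)\propto\prod_{j=1}^n\pi_j(x_j)\prod_{\ell=1}^k\phi_\ell\big(T_\ell(x)\big), \tag{2.2}$$

*where each $\pi_j\ge0$ is arbitrary and each $\phi_\ell$ is log-concave and vanishes outside $F_\ell$.*

For exact invariants, the attackers are precisely the independent priors conditioned on $T$. Each $\pi_j$ may encode anything from ignorance to certainty about person $j$. For ranges, $\phi_\ell$ allows the attacker to have also learned a narrower range, or to have seen $T_\ell$ with geometric or discrete Gaussian noise.

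A *secret* $(i,a,b)$ consists of a person $i$ and two distinct values that $x_i$ takes in $\mathcal U$. If $\nu$ gives both values positive probability, the attacker must tell apart the output distributions

$$P_\nu^{a}=\sum_x\nu(x\mid X_i=a)P_x\qquad\text{and}\qquad P_\nu^{b}=\sum_x\nu(x\mid X_i=b)P_x .$$

We compare distributions with any divergence $D$ that is *quasi-convex*, meaning that for finite mixtures with positive weights,

$$D\Big(\sum_s\lambda_sP_s,\sum_s\lambda_sP'_s\Big)\le\max_sD(P_s,P'_s). \tag{2.3}$$

All standard choices qualify. Pure differential privacy uses $D_\infty(P,P')=\log\sup_AP(A)/P'(A)$. Approximate differential privacy uses $\sup_A\{P(A)-e^\epsilon P'(A)\}$, and $f$-differential privacy is a family of such bounds (Dong et al., 2022). Zero-concentrated differential privacy (zCDP; Bun & Steinke, 2016) uses $D_z=\sup_{\alpha>1}D_\alpha/\alpha$, where $D_\alpha$ is the Rényi divergence. It satisfies (2.3) because $e^{(\alpha-1)D_\alpha}$ is jointly convex.

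**Definition 2 (Inferential loss; after Kifer & Machanavajjhala, 2014).** *The inferential loss of a secret $(i,a,b)$ is $\sup_\nu D(P_\nu^a,P_\nu^b)$, over attackers who give both values positive probability. The inferential loss of a mechanism is the maximum over secrets.*

A $D_\infty$-loss of at most $\epsilon$ is Pufferfish privacy. It says that once the invariants are known, no output changes any attacker's odds of $a$ against $b$ by more than a factor $e^\epsilon$. Without invariants, this is equivalent to ordinary $\epsilon$-differential privacy.

## 3. What Two Margins Can Give Away

Fix $L\ge2$, and take a table with rows $0,\dots,L$ and columns $0,\dots,L-1$ whose row and column totals are exact invariants. The attacker has narrowed each person down to two cells, called *home* and *away*.

| Group | Home | Away | Number away |
|---|---|---|---|
| The target | $(0,0)$ | $(1,0)$ | $\xi\in\{0,1\}$ |
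| $G_j$, for $1\le j<L$ | $(j,0)$ | $(j+1,j)$ | $u_j$ |
| $G'_j$, for $1\le j<L$ | $(0,j)$ | $(j+1,0)$ | $v_j$ |
| $G_L$ | $(L,0)$ | $(0,0)$ | $u_L$ |

Relative to the table in which everyone is home, the totals are, for $1\le j<L$,

$$\text{row }1:\ \xi-u_1,\qquad\text{row }j+1:\ u_j+v_j-u_{j+1},\qquad\text{column }j:\ u_j-v_j. \tag{3.1}$$

The totals of row $0$ and column $0$ follow from these and $n$. Hence two configurations have the same margins exactly when their differences satisfy

$$\Delta u_j=2^{j-1}\Delta\xi\quad(j\le L),\qquad\Delta v_j=2^{j-1}\Delta\xi\quad(j<L). \tag{3.2}$$

The margins double the target's influence at every step. The count in cell $(L,L-1)$ is $u_{L-1}$, and it moves by $2^{L-2}$ when the target moves. This can be exploited even when the data are typical and the margins alone are harmless.

**Proposition 1.** *Let each group other than the target have $N$ members, and let every person be away independently with probability $1/2$.*

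*(a) The distributions of the margins given $\xi=0$ and given $\xi=1$ are within total variation distance $2^{L+1}/\sqrt N$.*

*(b) From the margins and the $\epsilon$-differentially private Laplace release of the single cell $(L,L-1)$, an attacker recovers $\xi$ with error probability $\frac12\exp(-\epsilon2^{L-3})$.*

*Proof.* By (3.2), setting $\xi=1$ instead of $\xi=0$ affects the margins as does shifting the independent binomial variables $(u,v)$ by a vector of $\ell_1$ norm $3\cdot2^{L-1}-2$. A unit shift moves a $\mathrm{Binomial}(N,1/2)$ distribution, in total variation, by its largest probability, which is at most $N^{-1/2}$. The triangle inequality gives (a).

By (3.1), the margins determine $u_{L-1}-2^{L-2}\xi$. Subtracting this from the released count leaves $2^{L-2}\xi$ plus Laplace noise of scale $1/\epsilon$. Thresholding at $2^{L-3}$ gives (b). ∎

For example, take a $9\times8$ table with $N=2\times10^7$, so that $n\approx3\times10^8$. The distance in (a) is below $0.12$. Yet one cell released at $\epsilon=0.25$ identifies the target's row with error probability below $0.0002$.

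Taking $N$ to be a large multiple of $4^L$ shows that the attack succeeds at $\epsilon=O(\sqrt{\log n/n})$. The exponent cannot be improved. For independent records and any $\epsilon$-differentially private output $Y$, mutual information satisfies

$$I(X_i;Y\mid T)\le I(X;Y)\le\sum_jI(X_j;Y\mid X_{-j})\le n\epsilon^2/2,$$

because neighboring output distributions have Kullback–Leibler divergence at most $\epsilon^2/2$ (Bun & Steinke, 2016).

## 4. Principled Accounting With Invariants

### 4.1. Primitive Pairs

A *hybrid* of $x$ and $x'$ is a database $y$ with $y_j\in\{x_j,x'_j\}$ for all $j$. A vector lies *between* two others if it does so in every coordinate, endpoints included.

**Definition 3 (Primitive pair).** *Distinct $x,x'\in\mathcal U$ form a primitive pair if the only hybrids $y$ with $T(y)$ between $T(x)$ and $T(x')$ are $x$ and $x'$.*

For exact invariants, this says that the changes leading from $x$ to $x'$ preserve $T$, while no proper nonempty subset of them does. These are the neighbors of He et al. (2014) under *full-domain secrets*, where every pair of values is sensitive. They are a record-level form of the moves of Graver (1975), familiar to statisticians through Diaconis and Sturmfels (1998).

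For ranges, the word "between" matters. Take two binary records and the constraint $T=x_2-x_1\ge0$. The databases $00$ and $11$ are not induced neighbors, because their hybrid $01$ is feasible. Yet these are the two databases compared by an attacker who tests $x_1$ and thinks $x_2=1$ very unlikely. So the conjecture of He et al. cannot hold for arbitrary constraints. Definition 3 does count $(00,11)$ as primitive.

### 4.2. The Sufficiency of Primitive Pairs

**Theorem 1 (Characterization of privacy under invariants).** *For every additive statistic $T$, box $F$, mechanism, quasi-convex divergence $D$, and secret $(i,a,b)$,*

$$\sup_\nu D(P^a_\nu,P^b_\nu)=\max\big\{D(P_x,P_{x'}):(x,x')\text{ primitive},\ x_i=a,\ x'_i=b\big\}. \tag{4.1}$$

The difficulty lies in the upper bound. Any two databases in $\mathcal U$ are joined by a chain of primitive steps, but the chain may be long and each step costs privacy. We must move all of the attacker's probability from one hypothesis to the other in a single step.

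**Lemma 1.** *For every attacker who gives $a$ and $b$ positive probability, $\nu(\cdot\mid X_i=a)$ and $\nu(\cdot\mid X_i=b)$ have a coupling supported on primitive pairs.*

Couplings were brought to Pufferfish privacy by Song et al. (2017). For a single total of independent binary records, the lemma is the monotone coupling associated with Efron (1965). Our proof starts by conditioning two independent samples on their unordered values, a device used for matchings by Jerrum and Sinclair (1989) and for random surfaces by Sheffield (2005). We repeat this step until no choice remains.

*Proof of Lemma 1.* Let $H=\prod_jH_j$, where each $H_j\subseteq\mathcal X_j$ has one or two elements and $H_i=\{a,b\}$. The *size* of $H$ is the number of two-element factors. For $y\in H$, let $\bar y$ take the other value in every two-element factor. By additivity,

$$z_H=T(y)+T(\bar y)$$

does not depend on $y\in H$.

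A *frame* is a pair $(H,B)$, where $B\subseteq F$ is a box with $B=z_H-B$ and the set

$$S=\{y\in H:T(y)\in B\}$$

is nonempty. Split $S$ into $S^a$ and $S^b$ according to $y_i$. The map $y\mapsto\bar y$ is a bijection from $S^a$ to $S^b$.

*Step 1: Reduction to frames.* Draw $X\sim\nu(\cdot\mid X_i=a)$ and $X'\sim\nu(\cdot\mid X_i=b)$ independently, and put $H_j=\{X_j,X'_j\}$. Then $X'=\bar X$. The product $\pi_j(y_j)\pi_j(\bar y_j)$ is the same for all $y\in H$. So given $H$, the probability that $X=y$, for $y\in H$ with $y_i=a$, is proportional to

$$\prod_\ell\psi_\ell\big(T_\ell(y)\big),\qquad\text{where }\psi_\ell(s)=\phi_\ell(s)\,\phi_\ell(z_{H,\ell}-s).$$

Each $\psi_\ell$ is log-concave and symmetric about $z_{H,\ell}/2$.

Now draw $U_\ell$ uniformly from $(0,\psi_\ell(T_\ell(X)))$, independently over $\ell$, and let $B_\ell=\{s:\psi_\ell(s)>U_\ell\}$. This is an interval inside $F_\ell$, symmetric about $z_{H,\ell}/2$. With $B=\prod_\ell B_\ell$, the pair $(H,B)$ is therefore a frame.

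Given $H$, the joint density of $(X,U)$ is constant on the set where $0<U_\ell<\psi_\ell(T_\ell(X))$ for all $\ell$. Thus given $(H,U)$, the database $X$ is uniform on $S^a$, and $X'=\bar X$ is uniform on $S^b$. The two conditional laws of $\nu$ are mixtures of these uniform laws with the same mixing distribution. It remains to couple the uniform laws on $S^a$ and $S^b$ for every frame.

*Step 2: Induction on the size of $H$.* Suppose first that $S^a=\{x\}$, which is always so at size one. Then $S=\{x,\bar x\}$. The hybrids of $x$ and $\bar x$ are the elements of $H$. If a hybrid $y$ has $T(y)$ between $T(x)$ and $T(\bar x)$, then $T(y)\in B$ because $B$ is a box, and so $y\in S$. Hence $(x,\bar x)$ is primitive.

Suppose next that $|S^a|\ge2$. Draw $(Y,Y')$ uniformly from

$$\{(y,y')\in S^a\times S^b:\ y'\ne\bar y\}.$$

Every element of $S^a$ or $S^b$ has exactly $|S^a|-1$ partners, so $Y$ and $Y'$ are uniform on $S^a$ and $S^b$. Put

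$$H'_j=\{Y_j,Y'_j\},\qquad B'=B\cap(z_{H'}-B).$$

Then $(H',B')$ is a frame. Since $Y'\ne\bar Y$, the two databases agree in some two-element factor of $H$, so $H'$ has smaller size than $H$.

Given $H'$, the database $Y'$ is the opposite of $Y$ within $H'$, and the restriction $y'\ne\bar y$ holds automatically because $H'\ne H$. Thus $Y$ is uniform over those $y\in H'$ with $y_i=a$ for which both $T(y)$ and $z_{H'}-T(y)$ lie in $B$. In other words, $Y$ and $Y'$ are uniform on the two halves of the frame $(H',B')$. By induction, these two laws have a coupling supported on primitive pairs. Averaging these couplings over $H'$ completes the proof. ∎

*Proof of Theorem 1.* Let $\lambda$ be the coupling in Lemma 1. Then

$$P^a_\nu=\sum_{x,x'}\lambda(x,x')P_x,\qquad P^b_\nu=\sum_{x,x'}\lambda(x,x')P_{x'},$$

and (2.3) bounds the left side of (4.1) by the right side.

Conversely, let $(x,x')$ be primitive with $x_i=a$ and $x'_i=b$. Take $\pi_j$ uniform on $\{x_j,x'_j\}$, and let $\phi_\ell$ be the indicator of the integers between $T_\ell(x)$ and $T_\ell(x')$. By Definition 3, this attacker is uniform on $\{x,x'\}$. So $P_\nu^a=P_x$ and $P_\nu^b=P_{x'}$. ∎

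With exact invariants and $D=D_\infty$, Theorem 1 states that Blowfish and Pufferfish privacy coincide for all count constraints under full-domain secrets. Because (4.1) holds one secret at a time, it also identifies the right pairs to protect when only some secrets matter.

Two further consequences are useful in practice. First, Pufferfish guarantees do not compose in general (Bai et al., 2026), but these do. The usual adaptive composition theorems apply to each fixed primitive pair, so the mechanisms' inferential budgets $\epsilon$, or $\rho$ for zCDP, add across releases.

Second, if $t_i(a)=t_i(b)$, then every primitive pair in (4.1) differs in record $i$ alone. A secret on which the invariants do not depend keeps its full nominal protection, however many invariants there are.

## 5. Invariants as a Multiplier of the Budget

### 5.1. The Conversion Rate

Write $d(x,x')$ for the number of records in which two databases differ. Let $g$ be its largest value over primitive pairs in $\mathcal U$.

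**Corollary 1.** *If $D_\infty(P_x,P_{x'})\le\epsilon\,d(x,x')$ on $\mathcal U$, the inferential $D_\infty$-loss is at most $g\epsilon$. If $D_z(P_x,P_{x'})\le\rho\,d(x,x')^2$ on $\mathcal U$, the inferential $D_z$-loss is at most $g^2\rho$. These bounds are attained by an $\epsilon$-differentially private mechanism and a $\rho$-zCDP mechanism, respectively.*

*Proof.* The bounds follow from Theorem 1. For equality, take a primitive pair $(x,x')$ at distance $g$. Release the distance from the confidential database to $x$, with Laplace noise of scale $1/\epsilon$ or Gaussian noise of variance $1/(2\rho)$. ∎

The hypotheses cover ordinary differential privacy and zCDP, by group privacy. They also cover differential privacy subject to invariants, with Hamming distance, in the sense of Bailie et al. (2025). So $g$ converts such budgets into a common inferential scale.

Its size depends sharply on how the invariants fit together. Let records be cells of a multiway table, let the invariants be exact marginal tables, and let $g^*$ be the largest $g$ over all values of the invariants.

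**Theorem 2 (Dichotomy for margins).** *Suppose every variable has at least $r\ge3$ categories.*

*(a) If one margin, with $K\ge2$ cells, includes the variables of all the others, then $g^*=K$ for $n\ge K$.*

*(b) Otherwise, $g^*\ge3\cdot2^{r-2}-1$ for all sufficiently large $n$.*

*(c) For $m$ margins with $k$ cells in total, $g^*\le\big(e(4m+1)\big)^k$ for every $n$.*

The proof is in Appendix A. For the row and column totals of an $r\times r$ table and large $n$, it gives

$$2^{r-1}\le g^*\le600^r.$$

Swapping preserves two crossing margins of this kind within each matching stratum.

Earlier analyses of two margins find much smaller distances. When records are only added or deleted, minimal changes are alternating cycles of length at most $2r$ (Kifer & Machanavajjhala, 2011). The nearest counterpart of a database, which underlies the distance-based construction of Cho and Awan (2024), is at most three substitutions away. Neither quantity controls an attacker who is unsure which cell each person occupies. Against such attackers, no choice of mechanism helps.

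**Corollary 2.** *Let $n\ge5$, and let both margins of an $r\times r$ table be invariant, with $r\ge\log_2(2n)$. There are values of the margins and a cell such that every estimator of that cell with inferential $D_\infty$-loss at most $\epsilon$ errs, on some database, by more than $n/24$ with probability at least $1/(1+e^\epsilon)$.*

*Proof.* Take the largest $L$ with $3\cdot2^{L-1}-1\le n$. Then $2\le L\le r-1$ and $2^{L-2}>n/12$. In Section 3, give $G_j$ and $G'_j$ exactly $2^{j-1}$ members, and fix any remaining people in cell $(0,0)$. By (3.2), "all home" and "all away" form a primitive pair, whose counts in cell $(L,L-1)$ differ by $2^{L-2}$.

The two events of being within $n/24$ of these counts are disjoint. If both failure probabilities were below $\beta=1/(1+e^\epsilon)$, Theorem 1 would give $1-\beta<e^\epsilon\beta$, which is false. ∎

### 5.2. A Transparent Mechanism

Theorem 1 also tells the curator how to calibrate noise. Let the invariants be exact, and let all records share one domain and one function $t_j=t$. For a query $Q(x)=\sum_jq(x_j)\in\mathbb R^p$, define

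$$\mathcal H=\{Q(x')-Q(x):(x,x')\text{ primitive}\}.$$

**Theorem 3 (Calibration and optimality).** *Let $\rho>0$.*

*(a) The mechanism $P_x=N(Q(x),\Sigma)$ has inferential $D_z$-loss at most $\rho$ if and only if*

$$hh^\top\preceq2\rho\,\Sigma\qquad\text{for all }h\in\mathcal H. \tag{5.1}$$

*(b) Take any mechanism that is unbiased for $Q$ on $\mathcal U$ and has inferential $D_z$-loss at most $\rho$. Let $V$ be its covariance at a database in $\mathcal U$ with at least $g$ records of every type. Then $\Sigma=\frac{e^{2\rho}-1}{2\rho}V$ satisfies (5.1).*

The proof is in Appendix B. Part (b) says that at such a database, Gaussian noise matches any unbiased competitor in every direction, up to a variance factor $1+O(\rho)$ as $\rho\to0$.

If $\Sigma$ satisfies (5.1), so does $\Pi\Sigma\Pi$, where $\Pi$ is the orthogonal projection onto the span of $\mathcal H$. The projected mechanism has no larger total variance, and it reports exactly every linear function of $Q$ that the invariants fix. It is unbiased and has a closed-form likelihood, so it is transparent in the sense of Gong (2022).

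As an illustration, let $Q$ cross $K\ge2$ nonempty states with a nonconstant demographic attribute, and let the state totals be the only invariants. Independent noise of variance $1/\rho$ in each cell satisfies $\rho$-zCDP. A primitive pair changes one record within a state, or moves people around a simple cycle of states. Either way it alters at most two cells per state, each by one, so $\max_{h\in\mathcal H}\|h\|_2^2=2K$. The inferential loss is therefore exactly $K\rho$, whereas group privacy gives only $K^2\rho$. For secrets within a state, it is $\rho$.

## 6. Which Invariants Can a Curator Afford?

Nested totals carry a price that can be computed and paid with additional noise. Crossing totals carry a price that can exceed any useful level of noise. A curator who must publish them has to rely on some limit to the attacker's knowledge.

The attacker of Section 3 can rule out most cells for each person. That ability matters, as the following elementary bound shows.

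**Proposition 2.** *Let records consist of $m$ variables, whose $m$ one-way margins are the exact invariants. Suppose $\pi_j(y)=w_j(y)\prod_{s=1}^m\alpha_s(y_s)$, with $\alpha_s>0$ and $1\le w_j\le\kappa$. Then for every $\epsilon$-differentially private mechanism and every secret,*

$$D_\infty(P_\nu^a,P_\nu^b)\le(m+1)\epsilon+2m\log\kappa.$$

The proof is in Appendix C. This bound does not depend on the size of the table. It rests, however, on an assumption about attackers that ordinary differential privacy was designed to avoid.

Our results have limits. Inferential loss measures what the mechanism adds to the invariants, and what the invariants reveal on their own needs a separate assessment. Prior dependence among records is covered only through (2.2), or by treating a dependent unit such as a household as one record. For ranges, equality in (4.1) refers to all attackers of Definition 1. For those who know only the published range, it is an upper bound. Finally, we give no general algorithm for finding $g$, and the illustration in Section 5.2 omits the other constraints of the production TopDown Algorithm.

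Within these limits, a transparent release can state its guarantee in full. Alongside the mechanism and its budget, the curator can report the largest loss over primitive pairs. By Theorem 1, no attacker in Definition 1 can exceed that number, and at least one attains it.

---

# Appendices

## Appendix A: Proof of Theorem 2

**Part (a).** The invariants are equivalent to the margin with $K$ cells. Represent each changed record by an arc from its old cell of that margin to its new one. A set of changes preserves the margin exactly when in-degree equals out-degree at every cell. Any nonempty such set contains a loop or a simple directed cycle. The minimal sets are therefore the loops and simple cycles. The longest has $K$ arcs, and it can be realized when $n\ge K$.

**Part (b).** The variables that appear in the published margins are not all contained in one margin. Let $W$ be a minimal subset of them that is contained in no margin. Then $|W|\ge2$, and the invariants determine the margin of every proper subset of $W$.

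Call two variables of $W$ the row and the column. Restrict each other variable of $W$ to two levels, which defines layers $\sigma\in\{0,1\}^{|W|-2}$. Fix all variables outside $W$ at one level.

In every layer, place a copy of the construction of Section 3 with $L=r-1$ and $|G_j|=|G'_j|=2^{j-1}$. Each copy has $3\cdot2^{r-2}-1$ people. In $x$, let everyone be home in the layers whose coordinate sum is even, and away in the others. In $x'$, reverse these roles. Any remaining records agree in $x$ and $x'$.

Every published margin omits some variable of $W$. If it omits the row or the column, it agrees on $x$ and $x'$ by (3.2). If it omits a layer variable, the changes in layers that differ only in that variable cancel. Thus $T(x)=T(x')$.

Among the subsets of these changes that preserve $T$ and include the target of layer $\sigma=0$, choose a minimal one. It defines a primitive pair. Indeed, if a proper nonempty subset of it preserved $T$, so would the complementary subset, and one of the two would contain the target.

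The invariants determine the row and column totals of layer $0$. By (3.2), the chosen set must therefore move every person in that layer's copy. This proves (b).

**Part (c).** We use the Steinitz lemma in the form of Grinberg and Sevast'yanov (1980): for any norm on $\mathbb R^k$, vectors of norm at most $R$ that sum to zero can be ordered so that all partial sums have norm at most $kR$. Its use for bounding Graver moves follows Eisenbrand et al. (2018).

The changes in a primitive pair alter $T$ by integer vectors of $\ell_1$ norm at most $2m$, which sum to zero. Order them by the lemma. The nonempty partial sums are distinct, since otherwise a proper nonempty subset would sum to zero. So the number of changes is at most the number of integer points with $\ell_1$ norm at most $2mk$.

Unit cubes centered at these points have disjoint interiors and lie in the $\ell_1$ ball of radius $2mk+k/2$. That ball has volume

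$$\frac{\big((4m+1)k\big)^k}{k!}\le\big(e(4m+1)\big)^k.\qquad∎$$

## Appendix B: Proof of Theorem 3

**Part (a).** The Rényi divergence of order $\alpha$ between $N(\mu,\Sigma)$ and $N(\mu+h,\Sigma)$ equals $\alpha h^\top\Sigma^+h/2$ if $h$ is in the range of $\Sigma$, and is infinite otherwise. Here $\Sigma^+$ is the pseudoinverse. Thus $D_z\le\rho$ exactly when $hh^\top\preceq2\rho\Sigma$. Theorem 1 gives the claim.

**Part (b).** We use the Hammersley–Chapman–Robbins argument, which Nikolov and Tang (2024) apply to unbiased private mean estimation.

Let $x$ be the stated database, and let $h\in\mathcal H$ arise from some primitive pair. That pair involves at most $g$ changes. Since $x$ has at least $g$ records of every type, the same changes can be applied to distinct records of $x$. This gives a primitive pair $(x,x')$ with $Q(x')-Q(x)=h$.

By Theorem 1, $D_2(P_{x'},P_x)\le2\rho$. So the likelihood ratio $R=dP_{x'}/dP_x$ satisfies $E_x(R-1)^2\le e^{2\rho}-1$. Let $Y$ be the output. For every $w\in\mathbb R^p$, unbiasedness and the Cauchy–Schwarz inequality give

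$$(w^\top h)^2=\Big(E_x\big[(R-1)\,w^\top(Y-Q(x))\big]\Big)^2\le(e^{2\rho}-1)\,w^\top Vw .$$

This is (5.1) for the stated $\Sigma$. ∎

## Appendix C: Proof of Proposition 2

The factors $\alpha_s$ contribute a constant on $\mathcal U$. Given $X_i$, the attacker's distribution is therefore proportional to $w(x)=\prod_{j\ne i}w_j(x_j)$.

Draw $X$ uniformly from $\{x\in\mathcal U:x_i=a\}$. The values of the $m$ variables then form independent uniform arrangements. For each $s$ with $a_s\ne b_s$, exchange person $i$'s value of variable $s$ with that of a uniformly chosen person who has value $b_s$. The resulting $X'$ is uniform on $\{x\in\mathcal U:x_i=b\}$.

We have $d(X,X')\le m+1$ and $\kappa^{-m}\le w(X)/w(X')\le\kappa^m$. Hence for every event $A$,

$$P^a_\nu(A)=\frac{E[w(X)P_X(A)]}{E\,w(X)}\le\kappa^{2m}e^{(m+1)\epsilon}\,\frac{E[w(X')P_{X'}(A)]}{E\,w(X')}=\kappa^{2m}e^{(m+1)\epsilon}P^b_\nu(A).\qquad∎$$

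---

## References

Abowd, J. M., et al. (2022). The 2020 Census Disclosure Avoidance System TopDown Algorithm. *Harvard Data Science Review*, Special Issue 2.

Ashmead, R., Kifer, D., Leclerc, P., Machanavajjhala, A., & Sexton, W. (2019). *Effective privacy after adjusting for invariants with applications to the 2020 Census*. Technical report, U.S. Census Bureau.

Bai, J., He, G., Gu, X., Kifer, D., & Maeng, K. (2026). Composition for Pufferfish privacy. arXiv:2602.02718.

Bailie, J., Gong, R., & Meng, X.-L. (2025). A refreshment stirred, not shaken: Invariant-preserving deployments of differential privacy for the U.S. Decennial Census. arXiv:2501.08449.

Bun, M., & Steinke, T. (2016). Concentrated differential privacy: Simplifications, extensions, and lower bounds. *Theory of Cryptography Conference*.

Cho, Y. H., & Awan, J. (2024). Formal privacy guarantees with invariant statistics. arXiv:2410.17468.

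Diaconis, P., & Sturmfels, B. (1998). Algebraic algorithms for sampling from conditional distributions. *Annals of Statistics*, 26.

Dong, J., Roth, A., & Su, W. J. (2022). Gaussian differential privacy. *Journal of the Royal Statistical Society, Series B*, 84.

Dwork, C., McSherry, F., Nissim, K., & Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. *Theory of Cryptography Conference*.

Efron, B. (1965). Increasing properties of Pólya frequency functions. *Annals of Mathematical Statistics*, 36.

Eisenbrand, F., Hunkenschröder, C., & Klein, K.-M. (2018). Faster algorithms for integer programs with block structure. *ICALP*.

Gao, J., Gong, R., & Yu, F.-Y. (2022). Subspace differential privacy. *AAAI*.

Gong, R. (2022). Transparent privacy is principled privacy. *Harvard Data Science Review*, Special Issue 2.

Gong, R., & Meng, X.-L. (2020). Congenial differential privacy under mandated disclosure. *ACM-IMS Foundations of Data Science Conference*.

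Graver, J. E. (1975). On the foundations of linear and integer linear programming I. *Mathematical Programming*, 9.

Grinberg, V. S., & Sevast'yanov, S. V. (1980). Value of the Steinitz constant. *Functional Analysis and Its Applications*, 14.

He, X., Machanavajjhala, A., & Ding, B. (2014). Blowfish privacy: Tuning privacy-utility trade-offs using policies. *SIGMOD*. arXiv:1312.3913.

Jerrum, M., & Sinclair, A. (1989). Approximating the permanent. *SIAM Journal on Computing*, 18.

Kifer, D., & Machanavajjhala, A. (2011). No free lunch in data privacy. *SIGMOD*.

Kifer, D., & Machanavajjhala, A. (2014). Pufferfish: A framework for mathematical privacy definitions. *ACM Transactions on Database Systems*, 39.

Nikolov, A., & Tang, H. (2024). General Gaussian noise mechanisms and their optimality for unbiased mean estimation. *ITCS*.

Sheffield, S. (2005). Random surfaces. *Astérisque*, 304.

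Song, S., Wang, Y., & Chaudhuri, K. (2017). Pufferfish privacy mechanisms for correlated data. *SIGMOD*.
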